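\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\bq}{\mathbf q}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

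\begin{document}

\title{Symmetric powers of $C^*$-algebras\\ and their irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $C^*$-algebra $\cA$ of type I, Belti\c t\u a and Neeb described the
irreducible representations of the symmetric power $S^n(\cA)$ in terms of those
of the crossed product $\cA^{\otimes n}\rtimes S_n$, which they also classified.
We give a short proof of their theorem. One averaging argument, based on the
bicommutant theorem, determines the dual of any fixed-point algebra of a finite
group, and both algebras are of this kind. We also correct the part of the
theorem which asserts that $S^n(\cA)$ is a full corner of the crossed product.
This is true precisely when $\cA$ has no irreducible representation of dimension
less than~$n$. In every case we identify the dual of $S^n(\cA)$ with an explicit
open subset of the dual of the crossed product.
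\\
\textit{Mathematics Subject Classification 2020:} 46L06, 46L55, 22E66
\\
\textit{Keywords and phrases:} $C^*$-algebra, symmetric power, crossed product,
Schur--Weyl duality
\end{abstract}

\section{Introduction}\label{sec:1}

The {\it $n$th symmetric power} of a $C^*$-algebra $\cA$ is the algebra
\[ S^n(\cA):=(\cA^{\otimes n})^{S_n} \]
of permutation invariant elements of its maximal tensor power. Composing its
representations with $a\mapsto a^{\otimes n}$ produces the {\it polynomial
representations} of $\cA$ studied by Belti\c t\u a and Neeb in \cite{BN16}, and
thereby norm-continuous representations of the unitary group of~$\cA$. The
central problem of that paper is to express the dual of $S^n(\cA)$ through the
dual of~$\cA$.

Its solution for algebras of type I is \cite[Th.~5.3]{BN16}. By an observation of
Rosenberg \cite{Ro79}, $S^n(\cA)$ is a corner $p(\cA^{\otimes n}\rtimes S_n)p$.
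The theorem classifies the irreducible representations of the crossed product by
induction from Young subgroups. It further asserts that the corner is full, that
no irreducible representation vanishes on $p$, and that compression by $p$ is a
homeomorphism between the two duals. These last three assertions are false as
stated, already for $\cA=\C$ and $n=2$. Our Theorem~\ref{main} proves the
classification in full, shows exactly when the other three assertions hold, and
gives the homeomorphism that replaces them in general.

The proof in \cite{BN16} starts from a representation of the crossed product and
takes it apart. It uses the finite multiplicity theorem for ergodic actions
\cite{HLS81}, a computation of commutants of induced representations, a
classification of covariant factor representations, the analysis of projective
representations in \cite{Tak67}, and the correspondence for hereditary
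subalgebras in \cite{FD88}. For irreducible representations of crossed products
by finite groups, the approach through ergodic actions is due to Arias and
Latr\'emoli\`ere \cite{AL10}; see also Kamalov's description of the dual
\cite{Ka13}.

We go in the opposite direction and treat the fixed-point algebra first. An
operator on one irreducible representation of a $C^*$-algebra can be approximated
by elements that tend to zero in all the others. Averaging these elements over
the group proves irreducibility and inequivalence in a single step, and extension
of pure states shows that nothing is missing. The crossed product is the
fixed-point algebra of a matrix algebra, so the same result applies to it, and
the induced representations appear as its multiplicity spaces. None of the five
tools listed above is needed as an input.

The ingredients have classical sources. A density theorem followed by averaging
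is the usual proof of the general duality theorem of invariant theory
\cite[Sect.~4.2]{GW09}, and density also underlies the Schur--Weyl theory of
\cite{BN12}. The matrix model of the crossed product is standard
\cite[Sect.~2]{AL10}; Echterhoff and Emerson \cite{EE11} read off the dual from
its fixed-point form when the coefficient algebra is commutative. Parameters of
the kind we obtain are familiar from wreath products \cite{Ma80}. What we
contribute is the short route obtained by combining these ideas, and the
corrected statement.

Section~\ref{sec:2} contains the examples that force the correction. In
Section~\ref{sec:3} we give the averaging argument (Proposition~\ref{fixed}) and
apply it to crossed products (Proposition~\ref{crossed}). Both results hold for
any action of a finite group, so they also recover the descriptions of the two
duals in \cite[Subsects.~4.3--4.4]{BN16}. Section~\ref{sec:4} specializes them to
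tensor powers.

\medskip
{\bf Basic notation.}
Our $C^*$-algebras need not be unital or separable, and their tensor products are
maximal. Irreducible representations are non-zero, $\simeq$ denotes unitary
equivalence, and nondegenerate representations are extended to multipliers
without change of notation. The open subsets of the dual $\widehat\cB$ of a
$C^*$-algebra $\cB$ are the sets $\{[\rho]\mid\rho(X)\ne\{0\}\}$ with
$X\subseteq\cB$, where one may always take $X$ to be a closed two-sided ideal. A
corner is {\it full} if it lies in no proper closed two-sided ideal, that is, if
no irreducible representation annihilates it. An algebra is of {\it type I} if
each of its factor representations is a multiple of an irreducible one. The
argument rests on two textbook facts.
\begin{itemize}
\item[(D)] The direct sum of a family of pairwise inequivalent irreducible
representations $(\rho_j,\cH_j)$ has strongly dense image in $\prod_jB(\cH_j)$.
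This is Schur's Lemma combined with the bicommutant theorem.
\item[(E)] Every irreducible representation of a $C^*$-subalgebra of $\cB$ is
equivalent to a subrepresentation of the restriction of an irreducible
representation of $\cB$. This is extension of pure states
\cite[Prop.~2.10.2]{Dix77}.
\end{itemize}

\tableofcontents

\section{Some examples of corners that are not full}\label{sec:2}

We first look at matrix algebras, where the obstruction to fullness is already
visible. Write $u_g$ for the canonical unitaries of $\cA^{\otimes n}\rtimes S_n$
and $p:=\frac1{n!}\sum_{g\in S_n}u_g$.

\begin{ex}\label{ex1}
For $\cA=\C$ one has $S^n(\cA)=\C$ and $\cA^{\otimes n}\rtimes S_n=\C[S_n]$. If
$n\ge2$, the sign representation vanishes on $p$, and the two duals are finite
sets of different cardinalities.
\end{ex}

\begin{ex}\label{ex2}
Let $\cA=M_d(\C)$, and let $V$ be the permutation representation of $S_n$ on
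$(\C^d)^{\otimes n}$. The identity representation of $\cA^{\otimes n}$ and
$g\mapsto\sgn(g)V_g$ form an irreducible covariant pair. It maps $p$ to the
projection onto $\Lambda^n(\C^d)$, which is zero for $d<n$.
\end{ex}

\begin{rem}
The step that fails in the proof of \cite[Th.~5.3(ii)]{BN16} is the claim that an
irreducible representation of a symmetric group has average $\1$. The average is
$0$ unless the representation is trivial. Lemma~\ref{young} below takes the place
of that step.
\end{rem}

\section{Representations associated with actions of finite groups}\label{sec:3}

Throughout this section $\alpha$ is an action of a finite group $G$ on a
$C^*$-algebra $\cB$. We fix a set $\cR$ of irreducible representations of $\cB$,
one for each $G$-orbit in $\widehat\cB$.

\subsection{Fixed-point algebras}

\begin{defn}\label{param}
For $\rho\in\cR$, put $G_\rho:=\{g\in G\mid\rho\circ\alpha_g\simeq\rho\}$ and
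choose unitaries $V_h$ on $\cH_\rho$ with
\[ V_h\rho(b)V_h^*=\rho(\alpha_h(b))\quad\text{for}\quad h\in G_\rho,\ b\in\cB. \]
By Schur's Lemma, $V$ is a projective representation of $G_\rho$. Let
$(\tau,E_\tau)$ run through the irreducible projective unitary representations of
$G_\rho$ with the same cocycle as $V$, one from each unitary equivalence class.
We call the pairs $(\rho,\tau)$ {\it parameters}. To each parameter we attach the
multiplicity space
\[ M_{\rho,\tau}:=\Hom_{G_\rho}(E_\tau,\cH_\rho). \]
Since $\rho(\cB^G)$ commutes with $V$, the formula $\rho_\tau(a)T:=\rho(a)T$
defines a representation $\rho_\tau$ of $\cB^G$ on this space.
\end{defn}

In Section~\ref{sec:4} all the cocycles will be trivial; allowing them here does
not change the proofs. The isotypic decomposition of $V$ is a finite sum
\begin{equation}\label{iso}
\cH_\rho\cong\bigoplus_\tau M_{\rho,\tau}\otimes E_\tau,\qquad
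V_h=\bigoplus_\tau\1\otimes\tau(h),\qquad
\rho|_{\cB^G}=\bigoplus_\tau\rho_\tau\otimes\1,
\end{equation}
with finite dimensional $E_\tau$.

\begin{prop}\label{fixed}
The map $(\rho,\tau)\mapsto[\rho_\tau]$ is a bijection from the set of parameters
with $M_{\rho,\tau}\ne\{0\}$ onto $\widehat{\cB^G}$.
\end{prop}

\begin{proof}
Fix such a parameter and any $Y\in B(M_{\rho,\tau})$. Let $X\in B(\cH_\rho)$ be
$Y\otimes\1$ on the $\tau$-summand of \eqref{iso} and zero on the others. Then
$X$ commutes with $V$. By (D), there is a net $(b_i)$ in $\cB$ such that, in the
strong topology, $\rho(b_i)\to X$ and $\sigma(b_i)\to0$ for every irreducible
$\sigma\not\simeq\rho$. Put
\[ a_i:=\frac1{|G_\rho|}\sum_{g\in G}\alpha_g(b_i)\in\cB^G. \]
For $\sigma\in\cR$, the irreducible representation $\sigma\circ\alpha_g$ is
equivalent to $\rho$ only if $\sigma=\rho$ and $g\in G_\rho$. Therefore
\[ \rho(a_i)\to\frac1{|G_\rho|}\sum_{h\in G_\rho}V_hXV_h^*=X
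\qquad\text{and}\qquad
\sigma(a_i)\to0\quad\text{for }\sigma\in\cR\setminus\{\rho\}. \]
Thus $a_i$ tends to $Y$ in the representation $\rho_\tau$, and to $0$ in the
representation attached to any other parameter. As $Y$ is arbitrary, $\rho_\tau$
is irreducible. Taking $Y=\1$ shows that it is inequivalent to all the others.

By (E), any irreducible representation of $\cB^G$ is contained in
$\rho|_{\cB^G}$ for some irreducible representation $\rho$ of $\cB$. We may take
$\rho\in\cR$, because $\rho$ and $\rho\circ\alpha_g$ agree on $\cB^G$. By
\eqref{iso} and Schur's Lemma, the given representation is then equivalent to
some $\rho_\tau$.
\end{proof}

\subsection{Crossed products}

The crossed product $\cB\rtimes G$ consists of the sums $\sum_gf(g)u_g$ with
$f\colon G\to\cB$, where the unitary multipliers $u_g$ satisfy $u_gu_h=u_{gh}$
and $u_gbu_g^*=\alpha_g(b)$. The projection $p:=\frac1{|G|}\sum_gu_g$ commutes
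with $\cB^G$, and $p(bu_g)p=\frac1{|G|}\sum_s\alpha_s(b)p$. This gives
Rosenberg's isomorphism
\[ \iota\colon\cB^G\to p(\cB\rtimes G)p,\qquad \iota(a):=ap. \]
For a nondegenerate representation $\Pi$ of $\cB\rtimes G$, we write $\Pi^G$ for
the restriction of $\Pi\circ\iota$ to the range of $\Pi(p)$.

\begin{defn}\label{ind}
Let $K\subseteq G$ be a subgroup and $(\sigma,W)$ a covariant representation of
$(\cB,K)$ on $\cK$. The {\it induced representation} $\Ind_K^G(\sigma,W)$ of
$\cB\rtimes G$ acts on the functions $F\colon G\to\cK$ with $F(hs)=W_hF(s)$ for
$h\in K$, $s\in G$, by
\begin{equation}\label{act}
(bF)(s)=\sigma(\alpha_s(b))F(s),\qquad (u_gF)(s)=F(sg).
\end{equation}
(Substituting $s^{-1}$ for $s$ gives the convention of \cite{BN16}.) For a
parameter $(\rho,\tau)$ we put
\[ \Pi_{\rho,\tau}:=\Ind_{G_\rho}^G(\rho\otimes\1,V\otimes\overline\tau). \]
Here $\cK=\cH_\rho\otimes\overline{E_\tau}=\Hom(E_\tau,\cH_\rho)$ and
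$W_hT=V_hT\tau(h)^{-1}$, so the cocycles cancel.
\end{defn}

\begin{prop}\label{crossed}
With the above notation, the following statements are true.
\begin{enumerate}[\rm(i)]
\item The map $(\rho,\tau)\mapsto[\Pi_{\rho,\tau}]$ is a bijection from the set
of all parameters onto $(\cB\rtimes G)\,\widehat{\ }$.
\item One has $\Pi_{\rho,\tau}^G\simeq\rho_\tau$. In particular,
$\Pi_{\rho,\tau}(p)\ne0$ if and only if $M_{\rho,\tau}\ne\{0\}$.
\item The set $\cO:=\{[\Pi]\mid\Pi(p)\ne0\}$ is open in
$(\cB\rtimes G)\,\widehat{\ }$, and $[\Pi]\mapsto[\Pi^G]$ is a homeomorphism from
$\cO$ onto $\widehat{\cB^G}$. The corner $p(\cB\rtimes G)p$ is full if and only
if $\cO$ is the whole dual.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $L$ be the left regular representation of $G$, and let $G$ act on the
matrix algebra $\cD:=\cB\otimes B(\ell^2(G))$ by $\beta:=\alpha\otimes\Ad L$. In
terms of entries, $\beta_g(x)_{s,t}=\alpha_g(x_{g^{-1}s,g^{-1}t})$. Hence the
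invariant matrices are those of the form
\[ x_{s,t}=\alpha_s(f(s^{-1}t)), \]
with an arbitrary first row $f\colon G\to\cB$. The first rows of $xx'$ and $x^*$
are $t\mapsto\sum_sf(s)\alpha_s(f'(s^{-1}t))$ and
$t\mapsto\alpha_t(f(t^{-1}))^*$. So $x\mapsto\sum_gf(g)u_g$ identifies $\cD^G$
with $\cB\rtimes G$.

We apply Proposition~\ref{fixed} to $\cD$. The map $\rho\mapsto\rho\otimes\id$ is
a $G$-equivariant bijection $\widehat\cB\to\widehat\cD$, and the unitaries
$V_h\otimes L_h$ implement $\beta_h$ for $h\in G_\rho$. Thus $\cD$ has the same
parameters as $\cB$, and its multiplicity spaces are
$\Hom_{G_\rho}(E_\tau,\ell^2(G,\cH_\rho))$. An element of such a space is a
function $F\colon G\to\Hom(E_\tau,\cH_\rho)$ with
\[ F(hs)=V_hF(s)\tau(h)^{-1}\quad\text{for}\quad h\in G_\rho,\ s\in G, \]
on which $x\in\cD^G$ acts by $(xF)(s)=\sum_g\rho(\alpha_s(f(g)))F(sg)$. This is
exactly $\Pi_{\rho,\tau}$. The space is never zero, since the value of $F$ at the
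identity can be prescribed freely.

(ii) By \eqref{act}, the range of $\Pi_{\rho,\tau}(p)$ consists of the constant
functions in the induced space. Their values are the $T\in M_{\rho,\tau}$, and
$a\in\cB^G$ acts on them by $T\mapsto\rho(a)T$.

(iii) The map is bijective by (i), (ii) and Proposition~\ref{fixed}. An
irreducible $\Pi$ vanishes on $p$ exactly when it annihilates the corner, which
gives the openness of $\cO$ and the criterion for fullness.

Let $[\Pi]\in\cO$. For $X\subseteq\cB^G$, one has $\Pi^G(X)\ne\{0\}$ if and only
if $\Pi(\iota(X))\ne\{0\}$, so the map is continuous. Let $\cJ$ be a closed
two-sided ideal of $\cB\rtimes G$. If $\Pi(p\cJ p)=\{0\}$, then
$\Pi(xp)^*\Pi(xp)=0$ for all $x\in\cJ$. The common kernel of $\Pi(\cJ)$ is then a
non-zero invariant subspace, so $\Pi(\cJ)=\{0\}$. Conversely, $\Pi(\cJ)=\{0\}$
implies $\Pi(p\cJ p)=\{0\}$. Hence $\Pi(\cJ)\ne\{0\}$ if and only if
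$\Pi^G(\iota^{-1}(p\cJ p))\ne\{0\}$, and the map is open.
\end{proof}

\section{The duals of symmetric powers}\label{sec:4}

It remains to list the parameters for $\cB=\cA^{\otimes n}$ and $G=S_n$, and to
decide which multiplicity spaces vanish. The two lemmas that do this are standard;
we include their proofs.

For a partition $\lambda$ of $q=|\lambda|$, let $\ell(\lambda)$ be its number of
rows and $(\tau_\lambda,E_\lambda)$ the corresponding irreducible representation
of $S_q$. For a Hilbert space $\cH$, put
$\bS_\lambda(\cH):=\Hom_{S_q}(E_\lambda,\cH^{\otimes q})$.

\begin{lem}\label{young}
One has $\bS_\lambda(\cH)\ne\{0\}$ if and only if $\ell(\lambda)\le\dim\cH$.
\end{lem}

\begin{proof}
Fix a tableau of shape $\lambda$ with row group $R$ and column group $C$. Put
$r:=\sum_{g\in R}g$ and $c:=\sum_{g\in C}\sgn(g)g$. The Young symmetrizer $rc$ is
a non-zero multiple of an idempotent, and $E_\lambda\cong\C[S_q]rc$
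\cite[Th.~4.3]{FH91}. Hence $\bS_\lambda(\cH)\cong rc\,\cH^{\otimes q}$. If
$\ell(\lambda)>\dim\cH$, antisymmetrization over the first column annihilates
$\cH^{\otimes q}$, and so does $c$. Otherwise take orthonormal vectors
$e_1,\dots,e_{\ell(\lambda)}$, and let $v$ be the elementary tensor with $e_i$ in
all positions of row~$i$. Then $R$ fixes $v$, and $gv\perp v$ for $g\notin R$.
Since $R\cap C$ is trivial, $\langle rcv,v\rangle=|R|\langle cv,v\rangle=|R|\ne0$.
\end{proof}

\begin{lem}\label{tensor}
For any $C^*$-algebra $\cA$, the formula
$([\pi_1],\dots,[\pi_n])\mapsto[\pi_1\otimes\cdots\otimes\pi_n]$ defines an
$S_n$-equivariant injection $(\widehat\cA)^n\to\widehat{\cA^{\otimes n}}$. It is
onto if $\cA$ is of type~I.
\end{lem}

\begin{proof}
A nondegenerate representation $\rho$ of a tensor product $\cA\otimes\cC$ has the
form $\rho(a\otimes c)=\pi(a)\pi'(c)$ for unique commuting nondegenerate
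representations $\pi,\pi'$, and its commutant is $\pi(\cA)'\cap\pi'(\cC)'$
\cite[Sect.~IV.4]{Tak79}. If $\pi=\pi_1\otimes\1$ with $\pi_1$ irreducible, then
$\pi'=\1\otimes\sigma$ for some $\sigma$, and this commutant is
$\1\otimes\sigma(\cC)'$. So $\rho=\pi_1\otimes\sigma$ is irreducible exactly when
$\sigma$ is. If $\rho$ is irreducible, the center of $\pi(\cA)''$ commutes with
$\rho$ and is therefore trivial. For $\cA$ of type I, the representation $\pi$
then does have the form $\pi_1\otimes\1$.

Induction on $n$ shows that the map is well defined, and onto in the type I case.
It is injective because the representation of the $j$th factor determined by
$\pi_1\otimes\cdots\otimes\pi_n$ is a multiple of $\pi_j$. Equivariance follows
by permuting the Hilbert space factors.
\end{proof}

\subsection{Classification for algebras of type I}

\begin{defn}\label{multi}
Let $\mathcal P_n(\cA)$ be the set of functions $\bl$ from $\widehat\cA$ to
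partitions (possibly empty) with $\sum_{[\pi]}|\bl([\pi])|=n$. We call $\bl$
{\it admissible} if $\ell(\bl([\pi]))\le\dim\cH_\pi$ for every $[\pi]$.

Enumerate the support of $\bl$ as $[\pi_1],\dots,[\pi_m]$, and write
$\lambda_k:=\bl([\pi_k])$ and $q_k:=|\lambda_k|$. Put
\[ \rho:=\pi_1^{\otimes q_1}\otimes\cdots\otimes\pi_m^{\otimes q_m},\qquad
S_\bq:=S_{q_1}\times\cdots\times S_{q_m},\qquad
\tau:=\tau_{\lambda_1}\boxtimes\cdots\boxtimes\tau_{\lambda_m}, \]
and let $V$ be the permutation representation of $S_\bq$ on $\cH_\rho$. We define
\begin{equation}\label{Pi}
\Pi_\bl:=\Ind_{S_\bq}^{S_n}(\rho\otimes\1,V\otimes\overline\tau),
\end{equation}
and we let $\pi_\bl$ be the representation of $S^n(\cA)$ given by $\rho$ on
\begin{equation}\label{space}
\Hom_{S_\bq}(E_\tau,\cH_\rho)
\cong\bS_{\lambda_1}(\cH_{\pi_1})\otimes\cdots\otimes\bS_{\lambda_m}(\cH_{\pi_m}).
\end{equation}
\end{defn}

The covariant pairs in \eqref{Pi} are those of \cite[Th.~5.3(iv)]{BN16}. Changing
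the enumeration conjugates such a pair by a permutation $g$ of the blocks. Pairs
conjugate under any $g\in S_n$ induce equivalent representations, through
$F\mapsto F(g^{-1}\,\cdot\,)$. So the class of $\Pi_\bl$, and with it the class
of $\pi_\bl\simeq\Pi_\bl^{S_n}$, depends only on $\bl$.

\begin{thm}\label{main}
For every $C^*$-algebra $\cA$ of type I and every $n\ge1$, the following
statements are true.
\begin{enumerate}[\rm(i)]
\item The map $\bl\mapsto[\Pi_\bl]$ is a bijection from $\mathcal P_n(\cA)$ onto
$(\cA^{\otimes n}\rtimes S_n)\,\widehat{\ }$. Equivalently, induction maps the
$S_n$-orbits of the unitary equivalence classes of the pairs
$(\rho\otimes\1,V\otimes\overline\tau)$ bijectively onto this dual.
\item One has $\Pi_\bl(p)\ne0$ if and only if $\bl$ is admissible. These classes
form an open subset of the dual, and compression by $p$, which sends $[\Pi_\bl]$
to $[\pi_\bl]$, is a homeomorphism from this subset onto
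$S^n(\cA)\,\widehat{\ }$. In particular, the $\pi_\bl$ with $\bl$ admissible list
the irreducible representations of $S^n(\cA)$ without repetition.
\item The following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item every irreducible representation of $\cA$ has dimension at least $n$;
\item $\Pi(p)\ne0$ for every irreducible representation $\Pi$ of
$\cA^{\otimes n}\rtimes S_n$;
\item $p(\cA^{\otimes n}\rtimes S_n)p$ is a full corner;
\item $[\Pi]\mapsto[\Pi^{S_n}]$ is a homeomorphism from all of
$(\cA^{\otimes n}\rtimes S_n)\,\widehat{\ }$ onto $S^n(\cA)\,\widehat{\ }$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{tensor}, the $S_n$-orbits in $\widehat{\cA^{\otimes n}}$ correspond
to the multisets of $n$ points of $\widehat\cA$. Each orbit has a representative
$\rho$ as in Definition~\ref{multi}, whose stabilizer $S_\bq$ is implemented by
the ordinary representation $V$. The irreducible representations of $S_\bq$ are
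the $\tau_{\lambda_1}\boxtimes\cdots\boxtimes\tau_{\lambda_m}$. So the parameters
of Definition~\ref{param} are indexed by $\mathcal P_n(\cA)$, with
$\Pi_{\rho,\tau}=\Pi_\bl$ and $\rho_\tau=\pi_\bl$.

(i) The first statement is now Proposition~\ref{crossed}(i). For the second,
pairs with the same $\bl$ are conjugate up to unitary equivalence, while
conjugate pairs induce equivalent representations and therefore have the
same~$\bl$.

(ii) By Lemma~\ref{young}, the space \eqref{space} is non-zero exactly when $\bl$
is admissible. Apply Proposition~\ref{crossed}(ii) and (iii).

(iii) Conditions (b), (c) and (d) are equivalent by
Proposition~\ref{crossed}(iii), and by (ii) they say that every $\bl$ is
admissible. This follows from (a), since $\ell(\bl([\pi]))\le n$. Conversely, if
$\dim\cH_\pi<n$, then the function supported at $[\pi]$ with value
$(1,\dots,1)$ is not admissible.
\end{proof}

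\subsection{Relation to Schur--Weyl representations}

The type I hypothesis entered only through the surjectivity in
Lemma~\ref{tensor}, so a part of the result holds without it.

\begin{cor}
For an arbitrary $C^*$-algebra $\cA$, the representations $\pi_\bl$ of $S^n(\cA)$
with $\bl$ admissible are irreducible and pairwise inequivalent.
\end{cor}

\begin{proof}
By the equivariant injection of Lemma~\ref{tensor}, the elements of
$\mathcal P_n(\cA)$ still index distinct parameters. Apply Lemma~\ref{young} and
Proposition~\ref{fixed}.
\end{proof}

\begin{rem}
The $\pi_\bl$ for which $\bl$ is supported at one point are the polynomial
Schur--Weyl representations of \cite{BN12}. If $\cA$ is the algebra of compact
operators on a Hilbert space, then $\widehat\cA$ is a point, and by
Theorem~\ref{main} they exhaust the dual of $S^n(\cA)$. If $\cA$ has inequivalent
irreducible representations $\pi_1,\pi_2$ and $n\ge2$, they do not: the
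partitions $\lambda_1=(n-1)$ and $\lambda_2=(1)$ give a further irreducible
representation.
\end{rem}

\end{document}
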